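\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ko}{\Bbbk}
\newcommand{\minel}{\hat{0}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\partial}
\newcommand{\BM}{\mathrm{BM}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

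\begin{document}

\title[Torus actions with non-acyclic faces]{Locally standard torus actions with non-acyclic faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S12, 55T05; Secondary 55N30, 13F55}
\keywords{locally standard action, orbit type filtration, manifold with corners, Euler class, simplicial poset, sheaf over poset}

\begin{abstract}
A closed manifold $X$ with a locally standard torus action is a quotient of a principal torus bundle $Y$ over the orbit space $Q$, and the faces of $Q$ filter both spaces. Ayzenberg proved that if $Q$ is orientable and its proper faces are acyclic, then the map between the second pages of the two spectral sequences is bijective below the diagonal and injective on it. We treat arbitrary $Q$ and $Y$. We show that this conclusion holds if and only if all proper faces are homology cells. If the Euler class vanishes on the facets, we find the exact range in which the second pages agree; it depends only on $Q$. For a general Euler class the same answer is valid above an explicit threshold, and examples show that the threshold is sharp. The algebraic tool is an exact vanishing theorem, with arbitrary coefficients, for the sheaf of ideals defined by a characteristic function.
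\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Let $X$ be a closed connected $2n$-manifold with a smooth locally standard action of $T=T^n$; that is, the action locally looks like the coordinatewise action on $\mathbb{C}^n$. Then $Q=X/T$ is a manifold with corners. The free orbits determine a principal $T$-bundle $Y\to Q$, and $X$ is recovered from $Y$ by a map $f\colon Y\to X$ that collapses subtori over the proper faces \cite{Yo,KK}.

The cohomology of $X$ is well understood if $Q$ is a simple polytope \cite{DJ}, or if all its faces are acyclic \cite{MP}. The \emph{equivariant} cohomology is now known in general: it is the topological face ring of $Q$, by the work of Yu \cite{Yu}, Xiong--Zeng \cite{XZ} and Wei \cite{Wei}. Its syzygy order was determined by Franz \cite{Fr2}. Less is known about ordinary homology.

The filtration of $Q$ by the dimension of faces lifts to $Y$ and $X$, and $f$ induces maps of homological spectral sequences $f^r_*\colon E^r_{p,q}(Y)\to E^r_{p,q}(X)$. For an integer $a\geqslant 0$ consider the property
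\begin{itemize}
\item[$(A_a)$] $f^2_*$ is bijective for $p-q>a$ and injective for $p-q=a$.
\end{itemize}
Ayzenberg \cite[Th.~5.2]{Ay1} proved $(A_0)$ when $Q$ is orientable and its proper faces are acyclic. His later computations of Betti numbers and intersection products \cite{Ay2,Ay3} rest on this theorem. They keep its hypotheses and assume in addition that $Y$ is trivial.

In this paper nothing is assumed about $Q$ or $Y$. Every face $F$ of $Q$ is filtered by its own faces, so it has a spectral sequence $E^r_{p,q}(F)\Rightarrow H_{p+q}(F)$. We compare $(A_a)$ with a property of the orbit space alone:
\begin{itemize}
\item[$(B_a)$] $E^2_{p,q}(F)=0$ for $p-q>a$ and all proper faces $F$.
\end{itemize}
Let $\tau$ be the largest number $2\dim F-j$ such that $F$ is a proper face on which the Euler class of $Y$ is nonzero and $H_j(F,\dd F)\neq0$. Put $\tau=0$ if there is no such number. Our main result, Theorem \ref{thmMain}, holds over $\Z$ and over any field, and says the following.
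\begin{enumerate}
\item $(A_a)$ and $(B_a)$ are equivalent for all $a\geqslant\tau$. This gives the exact range of $f^2_*$ for every $Q$, provided that the Euler class vanishes on the facets.
\item For $a=0,1$ they are equivalent for every bundle. In particular, $(A_0)$ holds if and only if all proper faces are acyclic and orientable.
\item For each $a\geqslant2$ the equivalence fails for some $X$. For $a=\tau-1$ either implication can fail.
\end{enumerate}
Below the threshold $\tau$ we obtain sharp bounds for the range (Corollary \ref{corBounds}), but no formula. There the range is not determined by $Q$ and $Y$ (Example \ref{exHopf}). We also prove two complements. If the faces are replaced by the skeleta of a triangulation, the exact range can be found for all $X$ (Theorem \ref{thmSkeleta}). If $Y$ is trivial and $Q$ is orientable, every entry of $E^2(X)$ is given by Tor modules of the topological face ring (Theorem \ref{thmTor}).

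As in \cite{Ay1}, the kernel of $f^1_*$ is described by a sheaf $\I$ of ideals in an exterior algebra, and we use the resolution of $\I$ by principal ideals introduced there. We apply it with arbitrary coefficients and locate the extreme nonzero homology group exactly (Theorem \ref{thmWidth}). This is an exterior counterpart of the description of depth by cohomology of open stars, cf.~\cite{Ya}. For orientable faces the complexes $E^1(F)$ are dual to those in Franz's criterion \cite{Fr2}. Statement (2) needs a different argument, because $f^1_*$ need not be surjective. That argument is geometric and is modelled on the localization theorem.

Section \ref{SecPrelim} fixes notation. The homological results are stated in Section \ref{SecAlg} and proved in Section \ref{SecProofAlg}. The topological results are stated in Section \ref{SecManif} and proved in Sections \ref{SecProofRange} and \ref{SecProofLower}. Section \ref{SecEx} contains the examples.

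\section{Simplicial posets and bigraded complexes}\label{SecPrelim}

The ground ring $\ko$ is a field or $\Z$. Homology, acyclicity and orientability are understood over $\ko$.

\subsection{Simplicial posets}
A finite poset $S$ with least element $\minel$ is \emph{simplicial} if each interval $[\minel,I]$ is a boolean lattice. Its rank is denoted $|I|$, and $\dim I=|I|-1$. Elements of rank one are \emph{vertices}. We order the vertices and take the usual incidence numbers $[J:I]=\pm1$. The open star of $I$ is $\st I=\{J\mid J\geqslant I\}$. A \emph{sheaf} $\A$ on $S$ is a covariant functor from $S$ to $\ko$-modules. Its cohomology is that of the complex $C^j(S;\A)=\bigoplus_{\dim J=j}\A(J)$, whose differential consists of the restriction maps with incidence signs. The summands with $J\in\st I$ form a subcomplex, which computes $H^*(S,S\setminus\st I;\A)$.

\subsection{Width}
A \emph{bigraded complex} is a module $N=\bigoplus N_{p,q}$ with finitely many nonzero components and a differential of bidegree $(-1,0)$. Its \emph{width} is
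\[
\wid N=\max\{p-q\mid H_{p,q}(N)\neq0\},
\]
or $-\infty$ if $N$ is acyclic. If $N$ has a finite filtration with quotients of width at most $t$, then $\wid N\leqslant t$.

For a map $\varphi\colon M\to N$ we grade the cone by $\cone(\varphi)_{p,q}=N_{p,q}\oplus M_{p-1,q}$. By the long exact sequence, $\wid\cone(\varphi)\leqslant a$ if and only if $H(\varphi)$ is bijective for $p-q>a$ and injective for $p-q=a$. If $\varphi$ is surjective, then $\wid\cone(\varphi)=\wid\Ker\varphi+1$.

\begin{lemma}\label{lemCone}
Let $\varphi\colon M\to N$ be a map of chain complexes with finite increasing filtrations $\Phi$, and let $\varphi^1$ be the induced map of first pages. Filter the mapping cone $\K$ of $\varphi$ by $\Phi_p\K_j=\Phi_pN_j\oplus\Phi_{p-1}M_{j-1}$. Then $E^1(\K)=\cone(\varphi^1)$. If $\wid\cone(\varphi^1)\leqslant a$, then the map
\[
H_j(\K/\Phi_{b_0}\K)\to H_j(\K/\Phi_b\K)
\]
is zero whenever $b>b_0$ and $b\geqslant\lfloor(j+a)/2\rfloor$.
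\end{lemma}

\begin{proof}
The $\varphi$-component of the differential of $\K$ lowers the filtration by one, so it first contributes to $d^1$. This gives the first claim. The second pages of $\K$ and $\K/\Phi_{b_0}\K$ agree in the columns $p\geqslant b_0+2$. If $p>b$, then $p\geqslant b_0+2$ and $p-(j-p)>a$, so $E^2_{p,j-p}(\K/\Phi_{b_0}\K)=0$. Hence all of $H_j(\K/\Phi_{b_0}\K)$ comes from $\Phi_b\K/\Phi_{b_0}\K$.
\end{proof}

\section{Exterior algebras and complexes over a poset}\label{SecAlg}

We start from the data of \cite[Sec.~3]{Ay1}. Let $\V$ be a locally constant sheaf of finitely generated free modules on $S\setminus\minel$, and let $\La=\Lambda[\V]$ be the sheaf of exterior algebras. For $\minel<I\leqslant J$ we identify $\La(I)$ with $\La(J)$ by the restriction map. A \emph{homological characteristic function} assigns a vector $\omega_i\in\V(i)$ to each vertex $i$, so that for every $I$ the vectors $\omega_i$, $i\leqslant I$, form part of a basis of $\V(I)$. Let $\I(I)\subset\La(I)$ be the ideal that they generate, and let $\pi_I$ be their product in increasing order. Put $\I(\minel)=0$ and $\pi_{\minel}=1$. The ideal $\I(I)$ is the annihilator of $\pi_I$, and $\La(I)/\I(I)$ is again an exterior algebra on a free module.

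A graded module over an exterior algebra $\Lambda[V]$ is \emph{induced} if it is isomorphic to $\Lambda[V]\otimes A$ for some graded $\ko$-module $A$. A \emph{complex of induced modules} is a bigraded complex $N$ with a $\Lambda[V]$-linear differential, such that $V$ acts with bidegree $(0,1)$ and every column $N_{p,*}$ is induced. Its \emph{reduction} is $\overline N=N/VN$.

\begin{defin}\label{defComplex}
A \emph{complex over $S$} is a bigraded complex $B$ with a decomposition $B=\bigoplus_{J\neq\minel}B_J$ into bigraded modules, such that:
\begin{enumerate}
\item each column of $B_J$ is an induced $\La(J)$-module;
\item the component $B_J\to B_{J'}$ of the differential is zero unless $J\leqslant J'$, and in that case it is $\La(J)$-linear.
\end{enumerate}
\end{defin}

\begin{con}\label{conPi}
For such $B$ and for $I\neq\minel$, the sum $B_{\geqslant I}=\bigoplus_{J\geqslant I}B_J$ is a complex of induced $\La(I)$-modules. The sum $\I B=\bigoplus_J\I(J)B_J$ is a subcomplex of $B$. If $\minel<I'<I$, then $\pi_{I'}$ divides $\pi_I$, so $\pi_IB_{\geqslant I}\subset\pi_{I'}B_{\geqslant I'}$. Thus $I\mapsto\pi_IB_{\geqslant I}$ is a cosheaf of complexes. Let
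\[
\Pi(B)=\bigoplus_{I\neq\minel}\pi_IB_{\geqslant I}
\]
be its total chain complex. In the summand $I$ the degree $p$ is raised by $\dim I$. The differential is the sum of $(-1)^{\dim I}d$ and the above inclusions with incidence signs.
\end{con}

\begin{thm}\label{thmDuality}
For every complex $B$ over $S$, the inclusions $\omega_iB_{\geqslant i}\subset\I B$ define a quasi-isomorphism $\Pi(B)\to\I B$.
\end{thm}

\begin{thm}\label{thmWidth}
For every complex $B$ over $S$,
\[
\wid\I B=\max_{I\neq\minel}\wid\overline{B_{\geqslant I}}-1 .
\]
\end{thm}

Take a sheaf $\A$ and place $B_J=\A(J)\otimes\La(J)$ in the column $p=-\dim J$, with the cochain differential. Writing $\I^{(q)}$ for the part of $\I$ of degree $q$, we obtain the following criterion.

\begin{cor}\label{corSheaf}
Let $\A$ be any sheaf on a simplicial poset $S$, and let $t$ be an integer. Then $H^j(S;\A\otimes\I^{(q)})=0$ for all $j+q\leqslant t$ if and only if $H^j(S,S\setminus\st I;\A)=0$ for all $j<t$ and all $I\neq\minel$.
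\end{cor}

\begin{rem}
The key corollary of \cite[Cor.~3.7]{Ay1} is the ``if'' part for a Buchsbaum poset of dimension $n-1$, its top local homology sheaf, and $t=n-1$. Theorem \ref{thmDuality} and its proof extend \cite[Th.~3.4]{Ay1}. That theorem corresponds to the chain complex $B$ of the barycentric subdivision with coefficients in $\La$, where $B_J$ is spanned by the chains with least element $J$.
\end{rem}

\section{Proofs of Theorems \ref{thmDuality} and \ref{thmWidth}}\label{SecProofAlg}

\begin{proof}[Proof of Theorem \ref{thmDuality}]
For each $J\neq\minel$ the sequence
\begin{equation}\label{eqTaylor}
0\leftarrow\I(J)\leftarrow\bigoplus_{I\leqslant J,\,|I|=1}\pi_I\La(J)\leftarrow\bigoplus_{I\leqslant J,\,|I|=2}\pi_I\La(J)\leftarrow\cdots
\end{equation}
is exact \cite[Lm.~4.1]{Ay1}. Indeed, complete the $\omega_i$, $i\leqslant J$, to a basis. Then \eqref{eqTaylor} splits according to the monomials of $\I(J)$, and each monomial contributes the augmented chain complex of a nonempty simplex. Being a bounded exact sequence of free $\ko$-modules, \eqref{eqTaylor} stays exact after tensoring with any $\ko$-module.

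Filter $\Pi(B)$ and $\I B$ by the column degree inherited from $B$. On the associated graded complexes the differential of $B$ disappears. What remains is a direct sum of the sequences \eqref{eqTaylor}, tensored with the reductions of the columns of $B_J$. So the map is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lemReduction}
A complex $N$ of induced $\Lambda[V]$-modules has the same width as $\overline N$. If this width $t$ is finite, then there is a cycle $z\in N_{p,q}$ with $p-q=t$ whose class in $H(\overline N)$ is nonzero.
\end{lemma}

\begin{proof}
Let $t=\wid\overline N$. Multiplication gives isomorphisms of complexes $\Lambda^l[V]\otimes\overline N\cong V^lN/V^{l+1}N$. Hence
\[
H_{p,q}(V^lN/V^{l+1}N)\cong\Lambda^l[V]\otimes H_{p,q-l}(\overline N),
\]
and $\wid N\leqslant t$. If $t$ is finite, choose $(p,q)$ with $p-q=t$ and $H_{p,q}(\overline N)\neq0$, with $p$ as small as possible. The group $H_{p-1,q-l}(\overline N)$ vanishes for $l=1$ by the choice of $p$, and for $l\geqslant2$ by the definition of $t$. So $H_{p-1,q}(VN)=0$, and $H_{p,q}(N)\to H_{p,q}(\overline N)$ is onto.
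\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWidth}]
Put $t=\max_I\wid\overline{B_{\geqslant I}}$. By Theorem \ref{thmDuality} we must show that $\Pi=\Pi(B)$ has width $t-1$. Let $\Pi_r$ be the subcomplex of the summands with $|I|\leqslant r$. Multiplication by $\pi_I$ gives an isomorphism
\begin{equation}\label{eqPiIso}
B_{\geqslant I}/\I(I)B_{\geqslant I}\cong\pi_IB_{\geqslant I}
\end{equation}
which raises $q$ by $|I|$. The left side is a complex of induced $\La(I)/\I(I)$-modules with reduction $\overline{B_{\geqslant I}}$. In $\Pi$ the degree $p$ is raised by $|I|-1$. By Lemma \ref{lemReduction}, the summand $I$ of $\Pi_{|I|}/\Pi_{|I|-1}$ therefore has width $\wid\overline{B_{\geqslant I}}-1$. It follows that $\Pi$ and all quotients $\Pi/\Pi_r$ have width at most $t-1$.

Suppose that $t$ is finite. Choose $I$ of least rank $r$ with $\wid\overline{B_{\geqslant I}}=t$, and let $z\in B_{\geqslant I}$ be a cycle given by Lemma \ref{lemReduction}. Form the total complex
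\[
D=\bigoplus_{\minel<J\leqslant I}B_{\geqslant J}
\]
with the same shifts and signs as in Construction \ref{conPi}, and let $D'$ be the subcomplex of the summands $J<I$. For these $J$ we have $\dim J\leqslant r-2$, and $\wid B_{\geqslant J}\leqslant t-1$ by the choice of $r$. So $\wid D'\leqslant t+r-3$. The boundary of $z$ in $D$ is a cycle of $D'$ with $p-q=t+r-2$, hence it bounds in $D'$. Thus $z+z'$ is a cycle of $D$ for some $z'\in D'$.

Multiplication by $\pi_I$ is a chain map $D\to\Pi_r$ of bidegree $(0,r)$. So $\pi_I(z+z')$ is a cycle of $\Pi_r$ with $p-q=t-1$. Its class in $H(\Pi_r/\Pi_{r-1})$ is that of $\pi_Iz$. This class is nonzero by \eqref{eqPiIso}, since $z$ is not a boundary even in $\overline{B_{\geqslant I}}$. Finally, $H(\Pi_r)\to H(\Pi)$ is injective for $p-q=t-1$, because $\wid(\Pi/\Pi_r)\leqslant t-1$. Hence $\wid\Pi=t-1$.
\end{proof}

\section{Manifolds with locally standard torus actions}\label{SecManif}

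\subsection{Characteristic data}
Let $X$, $Q$, $Y$ and $f$ be as in the introduction, and let $\mu\colon X\to Q$ and $\rho\colon Y\to Q$ be the projections. Faces of $Q$ are closed and connected. Ordered by reverse inclusion, they form a simplicial poset $S$. We write $F_I$ for the face corresponding to $I$, so that $\dim F_I=n-|I|$ and $F_{\minel}=Q$. The orbits over the interior $F_I^\circ$ have a common stabilizer $T_I$, a torus of dimension $|I|$, and over $F_I^\circ$ the map $f$ is the quotient by $T_I$. Put
\[
Y_I=\rho^{-1}F_I,\quad \dd Y_I=\rho^{-1}\dd F_I,\quad X_I=\mu^{-1}F_I,\quad \dd X_I=\mu^{-1}\dd F_I .
\]

Let $V=H_1(T)$ and $\Lambda=H_*(T)=\Lambda[V]$. The classes $\omega_i\in V$ of the circles $T_i$ form a homological characteristic function for the constant sheaf $V$, and $H_*(T/T_I)=\Lambda/\I(I)$. Let $e\in H^2(Q;V)$ be the Euler class of $Y$ with coefficients in $\ko$. A proper face is \emph{twisted} if $e$ restricts to a nonzero class on it. Any manifold with corners, with an integral characteristic function and an integral Euler class, arises from a smooth locally standard action \cite{Yo,KK}.

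\subsection{Filtrations}
Let $Q_p$ be the union of the faces of dimension at most $p$, and let $Y_p$ and $X_p$ be its preimages. Then $\dim X_p\leqslant2p$, and
\[
E^1_{p,q}(Y)=\bigoplus_{\dim F_I=p}H_{p+q}(Y_I,\dd Y_I),\qquad
E^1_{p,q}(X)=\bigoplus_{\dim F_I=p}H_{p+q}(X_I,\dd X_I).
\]
Any union of faces $F$ is filtered by $F\cap Q_p$, and $E^1_{p,q}(F)$ is the sum of the groups $H_{p+q}(G,\dd G)$ over the $p$-dimensional faces $G\subset F$. It vanishes unless $-p\leqslant q\leqslant0$. In all three cases $d^1$ maps the summand of a face to the summands of its facets.

\begin{defin}
The \emph{defect} $\df(X)$ is the least $a\geqslant0$ for which $(A_a)$ holds. The number $\delta(Q)$ is the least $a\geqslant0$ for which $(B_a)$ holds. The \emph{threshold} is
\[
\tau=\max\bigl(\{0\}\cup\{2\dim F-j\mid F\text{ is twisted},\ H_j(F,\dd F)\neq0\}\bigr).
\]
\end{defin}

Note that $(A_a)$ means $\wid\cone(f^1_*)\leqslant a$, while $(B_a)$ means $\wid E^1(F)\leqslant a$ for all proper faces $F$.

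A face $F$ is a \emph{homology cell} if it is acyclic and orientable. It is \emph{quasi-acyclic} if $H_j(F,\dd F)=0$ for $j<\dim F$. By Poincar\'e--Lefschetz duality, an orientable face is quasi-acyclic if and only if it is acyclic.

\subsection{Main results}

\begin{thm}\label{thmMain}
Let $X$ be any closed connected manifold with a smooth locally standard torus action.
\begin{enumerate}
\item We have $\max(\df(X),\tau)=\max(\delta(Q),\tau)$. In particular, $\df(X)=\delta(Q)$ if the Euler class vanishes on every facet.
\item For $a\in\{0,1\}$, $\df(X)\leqslant a$ if and only if $\delta(Q)\leqslant a$. Moreover, $\df(X)=0$ if and only if all proper faces of $Q$ are homology cells.
\item There is an example with $\df(X)=2$ and $\delta(Q)=\tau=4$. For every $n\geqslant4$ there is an example with $\delta(Q)=4$ and $\df(X)=\tau=n+1$.
\end{enumerate}
\end{thm}

Part (2) is deduced from a lower bound that holds for every bundle.

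\begin{thm}\label{thmLower}
Let $G$ be a proper face of $Q$ which is not quasi-acyclic, and suppose that all proper faces of $G$ are quasi-acyclic. Then $\df(X)\geqslant\max(2,\dim G)$.
\end{thm}

\begin{cor}\label{corBounds}
Let $Q$ be orientable, and let $G$ be a non-acyclic proper face that is minimal under inclusion. For every bundle and every characteristic function,
\[
\max(2,\dim G)\leqslant\df(X)\leqslant\max\{\dim F+s\mid F\neq Q,\ s>0,\ H^s(F)\neq0\}.
\]
Both bounds are attained.
\end{cor}

\begin{rem}
In \cite[Th.~5.2]{Ay1} the map $f^2_*$ is also said to be bijective for $p=q=n$. This is true on the first page. On the second page it is the map $H_{2n}(Y)\to H_{2n}(X)$, which is $0\to\ko$ for an orientable $Q$ with nonempty boundary. For this reason $(A_0)$ asks only for injectivity on the whole diagonal.
\end{rem}

The role of the Euler class disappears for a finer filtration. Triangulate $Q$ so that the faces are subcomplexes, and filter $Y$ and $X$ by the preimages of the skeleta. Denote the spectral sequences by $\widetilde E$. For $Y$ this is the Serre spectral sequence, and for $X$ it is the homological version of the one in \cite{Yo}.

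\begin{thm}\label{thmSkeleta}
For any $X$ and any $a\geqslant0$, the map $H_p(Q)\otimes\Lambda^q=\widetilde E^2_{p,q}(Y)\to\widetilde E^2_{p,q}(X)$ is bijective for $p-q>a$ and injective for $p-q=a$ if and only if $H_s(F)=0$ for all $s>a$ and all proper faces $F$.
\end{thm}

To describe the entries outside the range, take a variable $v_i$ of degree one for each vertex of $S$, put $v^I=\prod_{i\leqslant I}v_i$, and let
\[
M^s=\bigoplus_{I\in S}H^s(F_I)\otimes v^I\,\ko[v_i\mid i\leqslant I],
\]
graded by polynomial degree. On the summand $I$ the variable $v_i$ acts by multiplication, combined with restriction to the components of $F_I\cap F_i$. The sum of all $M^s$ is the topological face ring of \cite{Yu}. The symmetric algebra $R$ of $V^*$ acts on $M^s$ by $\xi\mapsto\sum_i\xi(\omega_i)v_i$.

\begin{thm}\label{thmTor}
If $Q$ is orientable and $Y$ is trivial, then for all $p$ and $q$
\[
E^2_{p,q}(X)\cong\bigoplus_{s}\Tor^R_{p-q-s}(M^s,\ko)_{n-q-s}.
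\]
\end{thm}

\section{Proofs of Theorems \ref{thmMain}(1), \ref{thmSkeleta} and \ref{thmTor}}\label{SecProofRange}

We let $T$ act on the right, so that the action of $\Lambda$ commutes with connecting homomorphisms. Right $\Lambda$-modules are regarded as left modules through the anti-automorphism that fixes $V$. Then $E^1(Y)$ and $E^1(X)$ are complexes of $\Lambda$-modules, and $f^1_*$ is $\Lambda$-linear.

\begin{lemma}\label{lemFace}
Let $N=H_*(Y_I,\dd Y_I)$ and $N'=H_*(X_I,\dd X_I)$.
\begin{enumerate}
\item If $H_j(F_I,\dd F_I)=0$ for $j<t$, then $f_*$ and $\mu_*$ give isomorphisms $N_j\cong N'_j\cong H_j(F_I,\dd F_I)$ for all $j\leqslant t$.
\item If $e$ vanishes on $F_I$, then $N$ is an induced $\Lambda$-module, and $\rho_*$ and $f_*$ give isomorphisms $\overline N\cong H_*(F_I,\dd F_I)$ and $N/\I(I)N\cong N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(Y_I/T_I,\dd Y_I/T_I)\to(X_I,\dd X_I)$ is a relative homeomorphism. So $N$ and $N'$ are computed by the Serre spectral sequences of two principal torus bundles over $(F_I,\dd F_I)$. These are spectral sequences of $\Lambda$-modules with second pages
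\[
H_*(F_I,\dd F_I)\otimes\Lambda\qquad\text{and}\qquad H_*(F_I,\dd F_I)\otimes\Lambda/\I(I).
\]
This gives (1). In (2), if $\ko=\Z$, then both bundles are trivial and the K\"unneth formula applies. If $\ko$ is a field, then both Euler classes vanish over $\ko$, so both spectral sequences degenerate by the Leray--Hirsch theorem. Lift a basis of $H_*(F_I,\dd F_I)$ to $N$. The lift is a $\Lambda$-basis of $N$, and its image is a $\Lambda/\I(I)$-basis of $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(1)]
Fix $a\geqslant\tau$. We show that $(A_a)$ is equivalent to $(B_a)$.

Let $U$ be the union of the proper faces that are not twisted. No face contained in $U$ is twisted. Put $B=E^1(\rho^{-1}U)$. By Lemma \ref{lemFace}(2), $B$ is a complex over $S$, and
\[
E^1(\mu^{-1}U)=B/\I B,\qquad\overline{B_{\geqslant I}}=E^1(F_I\cap U).
\]
Let $K=\cone(f^1_*)$, and let $K_U\subset K$ be the cone of $B\to B/\I B$. Theorem \ref{thmWidth} gives
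\begin{equation}\label{eqKU}
\wid K_U=\wid\I B+1=\max_{I\neq\minel}\wid E^1(F_I\cap U).
\end{equation}

The complex $K/K_U$ has a filtration whose quotients are the cones of the maps $H_*(Y_I,\dd Y_I)\to H_*(X_I,\dd X_I)$, where $I=\minel$ or $F_I$ is twisted. For $I=\minel$ the map is an isomorphism. Let $F_I$ be twisted, of dimension $p$. By the definition of $\tau$ we have $H_j(F_I,\dd F_I)=0$ for $j<2p-\tau$. By Lemma \ref{lemFace}(1) the map is then bijective for $j\leqslant2p-\tau$. In the cone, its cokernel and kernel in degree $j$ have bidegrees $(p,j-p)$ and $(p+1,j-p)$. So the cone has width at most $\tau$. Hence $\wid(K/K_U)\leqslant\tau$, and
\[
H_{p,q}(K_U)\cong H_{p,q}(K)\quad\text{for }p-q>\tau .
\]
Likewise, for $I\neq\minel$ the quotient $E^1(F_I)/E^1(F_I\cap U)$ involves only twisted faces, so it is concentrated in $p-q\leqslant\tau$. Therefore
\[
E^2_{p,q}(F_I\cap U)\cong E^2_{p,q}(F_I)\quad\text{for }p-q>\tau .
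\]
By \eqref{eqKU} and these two isomorphisms, $\wid K\leqslant a$ if and only if $\wid E^1(F_I)\leqslant a$ for all $I\neq\minel$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSkeleta}]
We have $\widetilde E^1(Y)=C_*(Q)\otimes\Lambda$, where $C_*$ denotes simplicial chains. A simplex $\sigma$ whose interior lies in $F_J^\circ$ contributes $\sigma\otimes\Lambda/\I(J)$ to $\widetilde E^1(X)$, and $f$ induces the projection. Let $B_J$ be the sum of the modules $\sigma\otimes\Lambda$ over these simplices. Then $B=C_*(\dd Q)\otimes\Lambda$ is a complex over $S$, the kernel of the projection is $\I B$, and $\overline{B_{\geqslant I}}=C_*(F_I)$. By Theorem \ref{thmWidth}, the width of the cone of the projection is the largest $s$ such that $H_s(F_I)\neq0$ for some $I\neq\minel$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTor}]
We adapt the argument given by Franz \cite{Fr1} for Stanley--Reisner rings of fans. Orient each face by the orientation of $Q$ and the ordered inward normals. By duality and the K\"unneth formula,
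\[
E^1(X)=\bigoplus_s\bigoplus_IH^s(F_I)\otimes\Lambda/\I(I),
\]
where exterior degree $l$ corresponds to $(p,q)=(n-|I|,\,l-s)$. Up to signs depending only on the degrees, $d^1$ consists of restrictions and projections with incidence signs.

The Tor modules are the homology of the Koszul complex $M^s\otimes\Lambda[V^*]$ with differential $\sum_iv_i\otimes\iota(\omega_i)$, where $\iota$ is the action of $\Lambda$ by contractions. Let $W_I\subset V^*$ be the annihilator of the $\omega_i$, $i\leqslant I$. Then
\[
A^s=\bigoplus_IH^s(F_I)\,v^I\otimes\Lambda[W_I]
\]
is a subcomplex. Filter both complexes by $|I|$. On the graded piece of $I$, the inclusion of $A^s$ is $H^s(F_I)v^I\otimes\Lambda[W_I]$ tensored with the inclusion of $\ko$ into the Koszul resolution over $\ko[v_i\mid i\leqslant I]$. The latter inclusion is a $\ko$-linear homotopy equivalence. So $A^s$ also computes the Tor modules.

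Let $\Omega$ generate $\Lambda^n[V^*]$. The map $\alpha\otimes x\mapsto\alpha v^I\otimes\iota(\pi_I\wedge x)\Omega$ is a bijection from the summand $s$ of $E^1(X)$ to $A^s$. It respects the differentials, because $\omega_i\wedge\pi_I=[J:I]\pi_J$ when $J$ is obtained from $I$ by adding the vertex $i$. The image of an element of bidegree $(p,q)$ has homological degree $n-|I|-l=p-q-s$ and internal degree $n-l=n-q-s$.
\end{proof}

\section{Proofs of Theorems \ref{thmLower} and \ref{thmMain}(2)}\label{SecProofLower}

\begin{proof}[Proof of Theorem \ref{thmLower}]
Let $G=F_I$, $m=\dim G\geqslant1$ and $c=|I|$. Let $t<m$ be the least degree with $H_t(G,\dd G)\neq0$. Suppose that $(A_a)$ holds, where either $a<m$ or $a=m=1$. Put
\[
j=t+2c,\qquad b_0=t+c-1,\qquad b=c+\max\bigl(t,\lfloor(t+a)/2\rfloor\bigr).
\]
In both cases
\begin{equation}\label{eqDim}
2b-m<j .
\end{equation}
We will use $(A_a)$ to push a $j$-dimensional class into filtration $b$, and then show that \eqref{eqDim} makes this impossible.

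\emph{Step 1. A Borel construction.} Under $T_I$ the normal bundle of $X_I$ splits into complex line bundles $L_1,\dots,L_c$. Let $\Gamma\subset T_I$ be the circle acting with weight one on each of them. For an invariant subspace $Z$ of $X$ or $Y$, with the induced filtration, put
\[
Z'=Z\times_\Gamma S^{2c+1},\qquad Z'_k=\bigcup_{p+r=k,\ r\leqslant c}Z_p\times_\Gamma S^{2r+1}.
\]
Then $\dim X'_k\leqslant2k$ and $X_I'=X_I\times\CP^c$.

For $Z=X$ or $Y$, the parts of $Z'$ over $\CP^0\subset\dots\subset\CP^c$ define a filtration of the complex $E^1(Z')$. The bundle $Z'\to\CP^c$ is trivial over each cell, naturally in $Z$. So the $r$-th quotient is $E^1(Z)$ shifted by $(r,r)$. This shift preserves width. Hence the cone of $E^1(Y')\to E^1(X')$ has width at most $a$. Let $\K$ be the mapping cone of singular chains $C_*(Y')\to C_*(X')$, filtered as in Lemma \ref{lemCone}. By that lemma,
\begin{equation}\label{eqZero}
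H_j(\K/\Phi_{b_0}\K)\to H_j(\K/\Phi_b\K)\quad\text{is zero.}
\end{equation}

\emph{Step 2. A relative cycle.} Choose $0\neq\bar z\in H_t(G,\dd G)$. By Lemma \ref{lemFace}(1) it lifts to $H_t(X_I,\dd X_I)$. The proper faces $F_J$ of $G$ are quasi-acyclic, so the same lemma gives $H_{t-1}(X_J,\dd X_J)=0$ when $\dim F_J\geqslant t$. Hence $H_{t-1}(\dd X_I,X_I\cap X_{t-1})=0$. The lift is therefore represented by a chain $z$ in $X_I$ whose boundary lies in $X_I\cap X_{t-1}\subset\dd X_I$.

The $j$-chain $\zeta=z\times[\CP^c]$ in $X'$ has its boundary in $X'_{b_0}\cap(\dd X_I)'$. By \eqref{eqZero}, $\zeta$ is zero in $H_j(\K/\Phi_b\K)$.

\emph{Step 3. Localization.} Take an invariant tubular neighbourhood of $X_I$. Let $O$ be the part of a small open polydisc bundle of $L_1\oplus\dots\oplus L_c$ that lies over $X_I\setminus\dd X_I$. Put $\widehat O=f^{-1}(O)$. After rescaling the radii,
\[
O/T=G^\circ\times[0,\infty)^c,\qquad\widehat O\cong\rho^{-1}(G^\circ)\times[0,\infty)^c .
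\]
The filtered complexes $C_*(X',X'\setminus O')$ and $C_*(Y',Y'\setminus\widehat O')$ compute the Borel--Moore homology of the spaces $O'_k$ and $\widehat O'_k$. Let $\K_O$ be the filtered cone of the map from the second complex to the first. It is a filtered quotient of $\K$.

Translation along the first half-line gives a proper map $\widehat O'_k\times[0,\infty)\to\widehat O'_{k+1}$ that extends the inclusion. So all maps $H^{\BM}_*(\widehat O'_k)\to H^{\BM}_*(\widehat O'_{k+1})$ are zero, and the second page for $\widehat O'$ vanishes. Consequently the inclusion $C_*(X',X'\setminus O')\to\K_O$ is an isomorphism on second pages. It thus induces an isomorphism in homology that identifies the two filtrations.

The boundary of $\zeta$ misses $O'$, so $\zeta$ defines a class $x\in H^{\BM}_j(O')=H_j(\K_O)$. By Step 2, $x$ vanishes in $H_j(\K_O/\Phi_b\K_O)$, so it comes from $H_j(\Phi_b\K_O)$. We conclude that $x$ comes from $H^{\BM}_j(O'_b)$.

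\emph{Step 4. Counting dimensions.} Write $T=T_I\times P$, where $P$ is a torus of dimension $m$. It acts freely on $O'$, so $\dim(O'_b/P)\leqslant2b-m$. By \eqref{eqDim} and Step 3, the image $\bar x$ of $x$ in $H^{\BM}_j(O'/P)$ is zero.

On the other hand, $O'/P$ is a sum of $c$ complex line bundles over $G^\circ\times\CP^c$. Their Chern classes are $v+\ell_1,\dots,v+\ell_c$, where $v$ generates $H^2(\CP^c)$ and $\ell_i\in H^2(G^\circ)$. The class $\bar x$ is $\bar z\times[\CP^c]$, placed in the zero section. The Thom isomorphism sends it to
\[
(\bar z\times[\CP^c])\frown\prod_{i=1}^c(v+\ell_i)\in H^{\BM}_t(G^\circ\times\CP^c).
\]
The projection of this class to $H^{\BM}_t(G^\circ)=H_t(G,\dd G)$ is $\pm\bar z\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(2)]
Let $a\leqslant1$. We claim that each of $(A_a)$ and $(B_a)$ forces all proper faces to be quasi-acyclic. Otherwise let $G$ be a minimal counterexample, $m=\dim G$, and let $H_t(G,\dd G)\neq0$ with $t<m$. Theorem \ref{thmLower} excludes $(A_a)$. By minimality, the row $q=t-m$ of $E^1(G)$ has only one nonzero term. So $E^2_{m,t-m}(G)=H_t(G,\dd G)\neq0$. Since $2m-t\geqslant2$, this excludes $(B_a)$.

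A quasi-acyclic face $F$ is either orientable, and then acyclic and not twisted, or non-orientable, and then $H_*(F,\dd F)=0$. So each of $(A_a)$ and $(B_a)$ implies $\tau=0$. They are therefore equivalent by part (1).

It remains to interpret $(B_0)$. If all proper faces are homology cells, then for each proper face $F$ the page $E^1(F)$ lies in the row $q=0$. So $E^2(F)=H_*(F)$ is concentrated at $(0,0)$. Conversely, let $(B_0)$ hold. Then $E^2(F)$ is concentrated at $(0,0)$, so $F$ is acyclic. It is also quasi-acyclic. If it were non-orientable, we would have $H_*(F,\dd F)=0$ and $\chi(\dd F)=\chi(F)=1$. But the boundary of a compact manifold has even Euler characteristic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corBounds}]
All faces are orientable, so the lower bound is Theorem \ref{thmLower}. Let $u$ denote the right-hand side. A twisted face has $H^2(F)\neq0$, so duality gives $\tau\leqslant u$. By Theorem \ref{thmMain}(1) it remains to check $(B_u)$.

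Let $F$ be a proper face. By duality, $E^1_{p,-s}(F)=0$ when $s>0$ and $p+s>u$. For $p>u$ it follows that no higher differential enters or leaves $E^2_{p,0}(F)$. So this group is a subquotient of $H_p(F)$. The latter vanishes, because either $F$ is acyclic or $\dim F<u$. The two bounds are attained in Examples \ref{exHopf} and \ref{exCube}.
\end{proof}

\section{Examples}\label{SecEx}

The following examples prove Theorem \ref{thmMain}(3).

\begin{ex}\label{exHopf}
Let $n=3$, $Q=S^2\times[0,1]$ and $Y=S^3\times T^2\times[0,1]$, where $S^3\to S^2$ is the Hopf bundle. The proper faces are two twisted spheres, so $\delta(Q)=\tau=4$. Assign the Hopf circle to both facets. The cone of $f^1_*$ is quasi-isomorphic to two copies of the cone of
\[
H_j(S^3\times T^2)\to H_j(S^2\times T^2).
\]
The cokernel lies in bidegrees $(2,j-2)$ and first appears for $j=2$. The kernel lies in bidegrees $(3,j-2)$ and first appears for $j=3$. Hence $\df(X)=2$.

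If we assign a circle of $T^2$ to the facets instead, then the kernel is nonzero for $j=1$, and the defect is $4$. So $Q$ and $Y$ do not determine the defect.
\end{ex}

\begin{ex}\label{exCube}
Let $n\geqslant4$. In the cube $[0,1]^n$ consider the two-dimensional faces
\[
G_k=\{x_1=0,\ x_2=\dots=x_{n-2}=k\},\qquad k=0,1 .
\]
The only proper face containing both is $\{x_1=0\}$. Near the centre of $G_k$ take the obvious coordinates $(w,y)\in\R^2\times[0,\infty)^{n-2}$. For a small $\varepsilon>0$ remove the set
\[
|w|^2+(y_1+\dots+y_{n-2}-2\varepsilon)^2<\varepsilon^2 .
\]
The resulting manifold with corners $Q$ is orientable. It has two new facets $\Sigma_k\cong S^2\times\Delta^{n-3}$. We call their faces \emph{new}, and the remains of the faces of the cube \emph{old}.

An old face $F$ meets $\Sigma_k$ if and only if it strictly contains $G_k$. In that case $F\cap\Sigma_k\cong S^2\times\Delta^{\dim F-3}$, and each new face arises in this way exactly once. By excision, restriction identifies $\widetilde H^*(F)$ with $H^2(F\cap\Sigma_0)\oplus H^2(F\cap\Sigma_1)$. Let $\alpha_0,\alpha_1$ be the corresponding basis of $H^2(Q;\Z)$.

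\emph{The value of $\delta$.} By duality, $E^1(F)$ lies in the rows $q=0$ and $q=-2$. For a new face both rows are shifted chain complexes of a simplex, so $E^2(F)$ is $\ko$ at $(2,0)$ and at $(2,-2)$. Let $F$ be old. In the row $q=-2$ the new faces span a subcomplex, and the restrictions from old faces $F'$ to $F'\cap\Sigma_k$ identify the quotient with this subcomplex. So the row is the cone of an isomorphism, and it is acyclic. In the row $q=0$ the subcomplex of new faces has homology only for $p=2$, and the quotient is the chain complex of a cube. Thus $\delta(Q)=4$.

\emph{The action.} Let $b_1,\dots,b_n$ be a basis of $H_1(T;\Z)$. Assign $b_i$ to the facets $\{x_i=0\}$ and $\{x_i=1\}$, and assign $b_n$ to $\Sigma_0$ and $\Sigma_1$. This is a characteristic function. Let $Y$ have Euler class $e=(\alpha_0+\alpha_1)\otimes b_1$. The old facet $F_*=\{x_1=0\}$ is twisted, and $\tau=n+1$.

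\emph{The defect.} Let $F_I$ be a face of dimension $p$, and let $V_I=H_1(T_I)$. The Serre spectral sequences show that the summand of $F_I$ in $f^1_*\colon E^1_{p,-1}(Y)\to E^1_{p,-1}(X)$ is the projection
\[
\bigl(H^2(F_I)\otimes V\bigr)/\langle e\rangle\longrightarrow\bigl(H^2(F_I)\otimes V/V_I\bigr)/\langle e\rangle .
\]
In particular, $f^1_*$ is surjective in the row $q=-1$. Since $d^1$ is $\Lambda$-linear, in this row it is given by restrictions, up to sign.

The element $\alpha_0\otimes b_1$ of the summand $F_*$ is nonzero and lies in $\Ker f^1_*$. No facet of $F_*$ meets both $\Sigma_0$ and $\Sigma_1$. So on each facet of $F_*$ this element restricts either to zero or to $e$, and hence it is a cycle. It is not a boundary in $\Ker f^1_*$, because $f^1_*$ is bijective in the column $p=n$. Therefore $H_{n,-1}(\cone(f^1_*))\neq0$, and $\df(X)\geqslant n+1$. By Theorem \ref{thmMain}(1), $\df(X)=n+1$.
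\end{ex}

In the first action of Example \ref{exHopf}, $(A_a)$ holds and $(B_a)$ fails for $a=2,3$. In Example \ref{exCube}, $(B_n)$ holds and $(A_n)$ fails. So the two properties are equivalent for all $X$ exactly when $a\leqslant1$, and neither implication extends from $a\geqslant\tau$ to $a=\tau-1$.

\end{document}
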